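\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ot}{\widetilde O}
\newcommand{\YG}{Y^{\mathrm G}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Assumption}

\begin{document}

\title{Gaussian equivalence for random features with fast Hadamard weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52, 68T07}
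\keywords{Structured random features, randomized Hadamard transform, Gaussian equivalence, conjugate kernel, matrix chaos}

\begin{abstract}
We determine the asymptotic spectrum of the random features matrix $f(WX)$ when $W$ is a fast transform made of Walsh--Hadamard and random diagonal matrices, and $X$ is a deterministic data matrix of bounded norm. Although $W$ involves only $O(n)$ random variables, the nonlinear part of $f(WX)$ can be replaced by an independent Gaussian matrix. This holds for structured orthogonal random features and for Fastfood, for all almost everywhere continuous activations of polynomial growth, and with no near-orthogonality condition on the data. Consequently, three randomized Hadamard rounds give the same global law as a Haar rotation, and the same ridge regression risk for random labels of bounded covariance. Two rounds fail for every non-affine activation.
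\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the singular values of $f(WX)$, where the columns of $X$ are data points in $\R^n$, $W$ is a random weight matrix, and $f$ acts on each entry. When all dimensions grow proportionally, such matrices obey a \emph{Gaussian equivalence principle}: they behave like a linear function of $WX$ plus independent Gaussian noise. This principle underlies the exact analysis of random features models~\cite{PW,LLC,Peche,HuLu}. Its known proofs require one of the two factors to carry of order $n^2$ random degrees of freedom.

Fast random features do not have this much randomness. In Fastfood~\cite{LSS} and in structured orthogonal random features~\cite{Yu}, $W$ is a short product of Walsh--Hadamard matrices and random diagonal or permutation matrices, and can be applied in $O(n\log n)$ operations. Experiments suggest that the second scheme is as good as a Haar rotation, and that two Hadamard rounds may do as well as three~\cite{Yu}. The available guarantees, however, do not determine the spectrum or the regression risk in the proportional regime. The obstacle is that the rows of $W$ are strongly dependent. Given the earlier rounds, all of them are determined by a single vector of $n$ signs, so no row can be resampled separately. We prove that Gaussian equivalence nevertheless holds for both schemes, on worst-case data, and that three is the least number of rounds for which it does.

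\subsection{Model and main results}

Let $n=2^d$ and index $\R^n$ by the group $\K=\mathbb F_2^d$. Put $\chi(a,k)=(-1)^{a\cdot k}$. The Walsh--Hadamard matrix $H=n^{-1/2}(\chi(i,k))_{i,k}$ is symmetric and orthogonal. A \emph{sign matrix} is a diagonal matrix with independent uniform $\pm1$ entries.

\begin{hyp}[Weights]\label{hyp:W}
Fix $b\ge1$ and let $p=bn$. The matrix $W\in\R^{p\times n}$ is obtained by stacking $b$ independent blocks $\sqrt n\,HDO$, all of one of the following types. The random factors of a block are independent.
\begin{enumerate}
\item[(a)] $O=HD'HD''\Omega$, where $D,D',D''$ are sign matrices and $\Omega$ is an orthogonal matrix with an arbitrary law.
\item[(b)] $O=\Pi HD'$, where $\Pi$ is a uniform permutation matrix, $D'$ is a sign matrix, and $D$ is diagonal with independent standard Gaussian entries.
\end{enumerate}
\end{hyp}

Type (a) with $\Omega=I$ is the scheme of~\cite{Yu}. Other choices of $\Omega$ give any larger number of rounds, and Haar distributed $\Omega$ gives Haar distributed blocks. Type (b) is Fastfood without its final rescaling of the rows.

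\begin{hyp}[Data]\label{hyp:X}
The matrix $X\in\R^{n\times m}$ is deterministic, and $m/n\to\phi\in(0,\infty)$. For a constant $C_0$, we have $\|X\|\le C_0$, and the column norms $\rho_1,\dots,\rho_m$ are at least $1/C_0$.
\end{hyp}

\begin{hyp}[Activation]\label{hyp:f}
The Borel function $f\colon\R\to\R$ is continuous almost everywhere and has at most polynomial growth.
\end{hyp}

Examples are ReLU, the sign function, and $\cos+\sin$, which produces the Gaussian kernel. Let $h_q$ be the orthonormal Hermite polynomials, let $g$ be a standard Gaussian variable, and set
\[
a_q(\rho)=\E[f(\rho g)h_q(g)],\qquad \Lambda_q=\diag(a_q(\rho_j))_{j\le m},\qquad \bar X=X\diag(\rho_j)^{-1},\qquad R=\bar X^\top\bar X.
\]
We write $\circ$ for the entrywise product. The linear and nonlinear parts of the kernel are
\[
K_1=\Lambda_1R\Lambda_1,\qquad K_*=\sum_{q\ge2}\Lambda_qR^{\circ q}\Lambda_q .
\]
Schur's inequality says that $\|R\circ M\|\le\|R\|\max_jM_{jj}$ for positive semidefinite $M$. It shows that $\|R^{\circ q}\|\le\|R\|$ for $q\ge1$, and that $K_*$ and its partial sums have bounded norm. The centered features and their Gaussian equivalent are
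\begin{equation}\label{eq:Y}
Y=\frac1{\sqrt p}\big(f(WX)-\mathbf 1\mathbf 1^\top\Lambda_0\big),\qquad
\YG=\frac1{\sqrt p}\big(W\bar X\Lambda_1+ZK_*^{1/2}\big),
\end{equation}
where $Z\in\R^{p\times m}$ has independent standard Gaussian entries and is independent of $W$. For a rectangular matrix $M$, let $\cH(M)=\left(\begin{smallmatrix}0&M\\M^\top&0\end{smallmatrix}\right)$.

\begin{thm}[Gaussian equivalence]\label{thm:main}
Let Assumptions~\ref{hyp:W}--\ref{hyp:f} hold. Fix bounded Lipschitz functions $\varphi_1,\dots,\varphi_\ell$. Let $A_i,B_i,E_i$ be deterministic square matrices of sizes $p$, $m$, $p+m$, with norms bounded uniformly in $n$, and put
\[
F(M)=\frac1n\tr\prod_{i=1}^\ell\varphi_i\big(\cH(A_iMB_i)\big)E_i .
\]
Then $\E|F(Y)-F(\YG)|\to0$ as $n\to\infty$.
\end{thm}

The matrices $A_i$ and $B_i$ allow arbitrary subsets of features and of data points to be selected. For weights of type (a), the equivalent model can be solved. Let $\hat\mu_n$ be the empirical spectral measure of the conjugate kernel $p^{-1}f(WX)^\top f(WX)$.

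\begin{thm}[Global law]\label{thm:law}
Let Assumptions~\ref{hyp:W}(a), \ref{hyp:X} and~\ref{hyp:f} hold. For $z\in\mathbb C\setminus\R_+$, consider the system
\begin{equation}\label{eq:system}
\mathsf T=\Big(\frac{K_1}{1+\delta}-z(I+\tilde\delta K_*)\Big)^{-1},\qquad
\delta=\frac1p\tr K_*\mathsf T,\qquad
\tilde\delta=\frac1p\Big(\tr\mathsf T-\frac{p-m}z\Big).
\end{equation}
It has a unique solution in which $\delta$ and $\tilde\delta$ are Stieltjes transforms of positive measures on $\R_+$ of masses $p^{-1}\tr K_*$ and $1$. The function $m^{-1}\tr\mathsf T$ is the Stieltjes transform of a probability measure $\mu_n$, and $\int\varphi\,d\hat\mu_n-\int\varphi\,d\mu_n\to0$ in probability for every bounded continuous $\varphi$.
\end{thm}

Since $\Omega$ does not appear in~\eqref{eq:system}, three Hadamard rounds and a Haar rotation have the same global law. Fastfood does not share this law in general, because its linear part is different. For $b=1$, $X=I$ and $f(x)=x$, its kernel has the eigenvalues of $D^2$.

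Theorem~\ref{thm:main} also controls prediction. Let $P_1$ and $P_2$ be coordinate projections of $\R^m$, which select the training points and the points at which the error is measured. Let $y\in\R^m$ be a random label vector, independent of $W$ and $Z$, such that $\Sigma=\E yy^\top$ has bounded norm. For fixed $\lambda>0$, the ridge estimator and its risk are
\[
\theta=YP_1(P_1Y^\top YP_1+\lambda)^{-1}y,\qquad \cR(Y)=\frac1n\E_y\|P_2(Y^\top\theta-y)\|^2 .
\]
This includes both the training error and the test error. It allows, for instance, labels produced by a Gaussian single-index teacher with an odd link function satisfying Assumption~\ref{hyp:f}.

\begin{cor}[Ridge regression]\label{cor:ridge}
Under Assumptions~\ref{hyp:W}--\ref{hyp:f}, $\cR(Y)-\cR(\YG)\to0$ in probability. For type \textnormal{(a)}, there are numbers $r_n$, depending only on $n,p,K_1,K_*,\Sigma,P_1,P_2,\lambda$, such that $\cR(Y)-r_n\to0$ in probability. In particular, three Hadamard rounds have asymptotically the same risk as a Haar rotation.
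\end{cor}

The last result shows that no round can be removed.

\begin{thm}[Two rounds fail]\label{thm:two}
Let $W=\sqrt n\,HDHD'$ with independent sign matrices $D,D'$, and let $X=I_n$. If $f$ satisfies Assumption~\ref{hyp:f} and is not almost everywhere equal to an affine function, then
\[
\liminf_{n\to\infty}\E\,\hat\mu_n\big((s,\infty)\big)>0\qquad\text{for every }s>0 .
\]
\end{thm}

In this example $\|\YG\|$ is at most a constant with probability tending to one, so the conclusions of Theorems~\ref{thm:main} and~\ref{thm:law} are false for two rounds. All our results concern normalized traces. We do not treat extreme eigenvalues, or the risk for one fixed label vector.

\subsection{Related work}

For weights and data with independent entries, the global law is due to Pennington and Worah~\cite{PW} and to Benigni and P\'ech\'e~\cite{BP}. P\'ech\'e~\cite{Peche} identified the linear-plus-noise model. Closest to our setting is the work of Louart, Liao and Couillet~\cite{LLC}, who allow any deterministic data of bounded norm. They take $f$ Lipschitz, and weights whose entries are Lipschitz functions of independent Gaussian variables. This line was continued in~\cite{FW,Chouard}, and test errors were obtained in~\cite{LP}.

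Alternatively, the randomness can be placed in the data. For Gaussian inputs, Hu and Lu~\cite{HuLu} proved Gaussian equivalence for learning, and Gerace et al.~\cite{Gerace} observed numerically that Hadamard and cosine weights follow the predictions for Haar weights. Entrywise functions of orthogonally invariant matrices were treated by Speicher and Wendel~\cite{SW}, and those of a single Haar frame in the recent preprint~\cite{Probe}. None of these results covers weights with $O(n)$ random variables acting on deterministic data.

Randomized Hadamard transforms have served as substitutes for dense random matrices since Ailon and Chazelle~\cite{AC}, and the product of three was used for hashing in~\cite{Andoni}. Recent work justifies such substitutions for quantization~\cite{BKM}, dimension reduction~\cite{SX} and kernel approximation~\cite{MSW}. In~\cite{SX}, too, three rounds succeed and two do not. Exact universality results for structured matrices are known for linear spectral problems~\cite{AF} and for algorithms that use a bounded number of matrix-vector products~\cite{DLS}. Here the nonlinearity acts on order $n$ such products simultaneously, and we need their joint spectrum.

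\subsection{Outline of proofs}

We condition on $V=O\bar X$, which leaves only the diagonal entries $\xi_k$ of $D$. The Hermite component of degree $q$ of $f$ then becomes a matrix whose entries are multilinear forms of degree $q$ in $\xi$. After a Walsh--Fourier transform in the row index, row $\sigma$ of this matrix contains exactly the monomials $\xi_{k_1}\cdots\xi_{k_q}$ with $k_1+\dots+k_q=\sigma$.

We expand traces of words in these matrices by the moment-cumulant formula. Each partition in the expansion is the trace of a product of flattenings of the coefficient tensors. If a factor of degree at least two is tied to two other factors, a rotation of the trace makes one flattening small. The remaining partitions are those of a Gaussian model. Its transformed rows are independent, but their covariances depend on $\sigma$ and on $V$. We show that the earlier rounds make this dependence invisible to traces. The delicate case is $q=2$, where each individual covariance stays far from its average.

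Several ingredients come from earlier work. Cumulant expansions for nonlinear matrix models were used by Piccolo and Schr\"oder~\cite{PS} and, within the moment method, by Guionnet and Piccolo~\cite{GP}. Flattenings control the norm of a matrix chaos~\cite{HP,BLNvH}, and small contractions are the classical criterion for Gaussian and semicircular limits~\cite{NPR,KNPS}. Writing a graph sum as a product of operators is a device of Mingo and Speicher~\cite{MS}. We compare Gaussian matrices by interpolation, as in~\cite{BBvH}.

\subsection{Overview}

Section~\ref{sec:moments} compares the mixed moments of the two models. It uses the combinatorial estimates of Section~\ref{sec:comb}, and three properties of $V$ that are verified in Section~\ref{sec:regular}. Section~\ref{sec:weak} passes to general activations and test functions, and proves the results stated above.

\section{Comparison of mixed moments}\label{sec:moments}

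\subsection{Preliminaries}

The operator, Frobenius, nuclear and maximum-entry norms are denoted by $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_{\max}$, and $\langle A,B\rangle=\tr A^\top B$. For a possibly random quantity $x_n$, we write $x_n=\Ot(y_n)$ if for each $s<\infty$ there is $c$ with $\|x_n\|_{L^s}\le c(\log n)^cy_n$. Constants may depend on $C_0,b,\phi,f$, and on fixed degrees and word lengths. Put $\mu=n^{-1/2}\log n$.

Let $V\in\R^{n\times m}$ satisfy $V^\top V=R$, so that its columns are unit vectors. Write $v_k\in\R^m$ for its rows, and define
\[
M_a=V^\top\diag(\chi(a,k))_{k\in\K}\,V,\qquad a\in\K .
\]
Then $M_0=R$ and $\|M_a\|\le\|R\|=O(1)$.

\begin{defn}\label{def:regular}
The matrix $V$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] $\|V\|_{\max}\le\mu$;
\item[(R2)] $\|M_a\|_{\max}\le n^{-1/2}\log^4n$ for all $a\ne0$;
\item[(R3)] $\sum_{a\ne0}\langle A,M_a^{\circ2}\rangle^2\le n^{19/10}\|A\|^2$ for all $A\in\R^{m\times m}$.
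\end{enumerate}
\end{defn}

\begin{prop}\label{prop:regular}
For both types of weights, $V=O\bar X$ is regular with probability tending to one.
\end{prop}

This is proved in Section~\ref{sec:regular}. For the rest of this section, each of the $b$ blocks has a fixed regular matrix $V$. All objects below are defined separately for each block, with independent randomness, and we suppress the block index.

For $k\in\K^q$, write $k^+=k_1+\dots+k_q$ and $v_k=v_{k_1}\circ\dots\circ v_{k_q}$. Define the $n\times m$ matrix $T_k$ by
\begin{equation}\label{eq:T}
T_k(i,j)=\frac1{\sqrt n}\prod_{l=1}^q\chi(i,k_l)V_{k_lj},\qquad\text{so that}\qquad HT_k=e_{k^+}v_k^\top .
\end{equation}
Fixing all but one of the indices and using (R1), we get
\begin{equation}\label{eq:fibre}
\sum_{k\in\K^q:\,k^+=\sigma}v_k(j)^2\le\mu^2\qquad(q\ge1,\ \sigma\in\K,\ j\le m).
\end{equation}
Let $\sum^{\ne}$ denote a sum over tuples with distinct coordinates. With $D=\diag(\xi_k)$, put
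\[
Y_q=\frac1{\sqrt{q!}}\sideset{}{^{\ne}}\sum_{k\in\K^q}\xi_{k_1}\cdots\xi_{k_q}T_k\qquad(q\ge1).
\]
In particular $Y_1=HDV$. For $q\ge2$ we introduce three Gaussian matrices,
\[
\Gamma_q=\sideset{}{^{\ne}}\sum_{k\in\K^q}g_kT_k,\qquad
\Gamma_q^\circ=\sum_{k\in\K^q}g_kT_k,\qquad
G_q=\frac1{\sqrt n}Z_q(R^{\circ q})^{1/2}.
\]
Here the $g_k$ and the entries of $Z_q\in\R^{n\times m}$ are standard Gaussian variables, independent of each other and of $\xi$. For $q=1$ we set $\Gamma_1=\Gamma^\circ_1=G_1=Y_1$.

A \emph{word} is a square matrix written as a product of a fixed number of factors. Each factor is a matrix $Y_q$ from one of the blocks, the transpose of such a matrix, or a deterministic matrix with dimensions $O(n)$. We write $\tau(\mathbf Y)$ for $n^{-1}$ times the trace of a word. Substituting the other families for the $Y_q$ defines $\tau(\mathbf\Gamma)$, $\tau(\mathbf\Gamma^\circ)$ and $\tau(\mathbf G)$.

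\subsection{The comparison estimate}

\begin{prop}\label{prop:moments}
For every word whose deterministic factors have norm $O(1)$,
\[
\E|\tau(\mathbf Y)-\tau(\mathbf G)|^2=\Ot(n^{-1/10}),
\]
uniformly over the regular matrices $V$.
\end{prop}

The proof rests on two lemmas. The first is proved in Section~\ref{sec:comb}.

\begin{lem}\label{lem:decouple}
For two words whose deterministic factors are $B_1,B_2,\dots$ in total,
\[
\big|\E\,\tau(\mathbf Y)\tau'(\mathbf Y)-\E\,\tau(\mathbf\Gamma)\tau'(\mathbf\Gamma)\big|\le\Ot(n^{-1/2})\prod_t\|B_t\| .
\]
\end{lem}

\begin{lem}\label{lem:cov}
Let $q\ge2$ and $\Xi\in\{\Gamma_q^\circ,G_q\}$. The following bounds hold uniformly over deterministic $A,B$ of the appropriate sizes.
\begin{enumerate}
\item[(i)] $\|\Xi\|$, $\|\Gamma_q\|$, $\|Y_1\|$ and $\|\Gamma_q-\Gamma_q^\circ\|_F$ are $\Ot(1)$.
\item[(ii)] $\var\langle A,\Xi\rangle\le\Ot(1)\|A\|_F^2$.
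\item[(iii)] $|\E\tr\Xi A\Xi B|\le\Ot(n^{1/2})\|A\|\|B\|$.
\item[(iv)] $|\E\tr\Gamma_q^\circ A\Gamma_q^{\circ\top}B-\E\tr G_qAG_q^\top B|\le\Ot(n^{19/20})\|A\|\|B\|$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:T}, the rows of $H\Gamma_q^\circ$ are independent. Row $\sigma$ has covariance $\mathsf C_\sigma/n$, where
\begin{equation}\label{eq:C}
\mathsf C_\sigma=n\sum_{k^+=\sigma}v_kv_k^\top=\sum_{a\in\K}\chi(a,\sigma)M_a^{\circ q}.
\end{equation}
The rows of $HG_q$ are independent too, with covariance $M_0^{\circ q}/n$. By~\eqref{eq:fibre}, $\tr\mathsf C_\sigma/n\le m\mu^2=\Ot(1)$. This proves (ii).

For (i), we use the norm bound for Gaussian matrix series~\cite[Theorem 1.5]{Tropp}. It gives that $\|\sum g_kT_k\|$ is $\Ot(1)$ times the square root of $\max(\|\sum T_k^\top T_k\|,\|\sum T_kT_k^\top\|)$. Here $\sum T_k^\top T_k=R^{\circ q}$ and $H(\sum T_kT_k^\top)H=\diag(\tr\mathsf C_\sigma/n)$. Restricting to distinct tuples decreases both sums. The bounds for $G_q$ and for $Y_1=HDV$ are immediate. Finally, $\E\|\Gamma_q-\Gamma_q^\circ\|_F^2\le\binom q2m\mu^2$ by (R1), and all moments of the norm of a Gaussian vector are comparable.

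By (R2), for $a\ne0$,
\begin{equation}\label{eq:MF}
\|M_a^{\circ q}\|_F^2\le\|M_a\|_{\max}^{2q-2}\|M_a\|_F^2=\Ot(n^{2-q}),
\end{equation}
while $\|M_0^{\circ q}\|_F^2=O(n)$. Independence of the rows, the Cauchy--Schwarz inequality and Parseval's identity give
\[
|\E\tr\Gamma_q^\circ A\Gamma_q^\circ B|=\frac1n\Big|\sum_\sigma(AHe_\sigma)^\top\mathsf C_\sigma(BHe_\sigma)\Big|
\le\|A\|\|B\|\Big(\sum_a\|M_a^{\circ q}\|_F^2\Big)^{1/2}.
\]
The same bound holds for $G_q$ with only the term $a=0$. This proves (iii).

By~\eqref{eq:C}, the difference in (iv) equals
\[
\sum_{a\ne0}t_a\langle A,M_a^{\circ q}\rangle,\qquad t_a=\frac1n\sum_\sigma\chi(a,\sigma)(HBH)_{\sigma\sigma},
\]
and $\sum_at_a^2\le\|B\|^2$ by Parseval's identity. For $q=2$, the claim follows from (R3). For $q\ge3$, \eqref{eq:MF} and $\|A\|_F^2\le m\|A\|^2$ give $\sum_{a\ne0}\langle A,M_a^{\circ q}\rangle^2\le\Ot(n)\|A\|^2$, which is stronger.
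\end{proof}

\subsection{Proof of the comparison estimate}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Expand the square. Apply Lemma~\ref{lem:decouple} to $\E\,\tau(\mathbf Y)^2$ and, conditionally on the $Z_q$, to $\E\,\tau(\mathbf Y)\tau(\mathbf G)$. In the second application, the $G_q$ with $q\ge2$ count as deterministic factors. With Lemma~\ref{lem:cov}(i), this gives
\[
\E|\tau(\mathbf Y)-\tau(\mathbf G)|^2=\E|\tau(\mathbf\Gamma)-\tau(\mathbf G)|^2+\Ot(n^{-1/2}).
\]
Replacing one factor at a time and using Lemma~\ref{lem:cov}(i) again, we get $\tau(\mathbf\Gamma)-\tau(\mathbf\Gamma^\circ)=\Ot(n^{-1/2})$.

Now condition on $\xi$. The gradient of $\tau$ in any of its matrix arguments is $n^{-1}$ times a matrix of norm $\Ot(1)$, so its squared Frobenius norm is $\Ot(n^{-1})$. By the Gaussian Poincar\'e inequality and Lemma~\ref{lem:cov}(ii), the conditional variances of $\tau(\mathbf\Gamma^\circ)$ and $\tau(\mathbf G)$ are $\Ot(n^{-1})$.

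To compare the conditional means, set $\Xi_{q,t}=\sqrt t\,\Gamma_q^\circ+\sqrt{1-t}\,G_q$ for $q\ge2$, and keep $Y_1$ fixed. Gaussian integration by parts gives
\[
\frac d{dt}\E[\tau(\mathbf\Xi_t)\mid\xi]=\frac12\E\Big[\nabla^2\tau(\mathbf\Xi_t)[\tilde{\mathbf\Gamma}^\circ,\tilde{\mathbf\Gamma}^\circ]-\nabla^2\tau(\mathbf\Xi_t)[\tilde{\mathbf G},\tilde{\mathbf G}]\ \Big|\ \xi\Big].
\]
The tildes denote independent copies, and the derivatives are taken in the arguments of degree at least two. The Hessian is a finite sum over pairs of factors of the word. A pair from different blocks, or of different degrees, has mean zero. Up to transposition, any other pair contributes $n^{-1}\tr\tilde\Xi A\tilde\Xi B$ or $n^{-1}\tr\tilde\Xi A\tilde\Xi^\top B$, where $A$ and $B$ have norm $\Ot(1)$ and are independent of the copies. By Lemma~\ref{lem:cov}(iii) and (iv), the derivative is $\Ot(n^{-1/20})$, uniformly in $t$. Integrating over $t$ and squaring completes the proof.
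\end{proof}

\section{Combinatorial estimates}\label{sec:comb}

Let $\mathcal K$ be a finite set. A \emph{tensor of degree $q\ge1$} is a family $S=(S_k)_{k\in\mathcal K^q}$ of real matrices of a common size. We call it \emph{simple} if it is symmetric in $k_1,\dots,k_q$ and vanishes whenever two of them coincide.

\begin{defn}
Let $I\cup J=[q]$. The \emph{flattening} $S[I,J]$ is the matrix with rows indexed by $(i,k_I)$ and columns indexed by $(j,k'_J)$. If $k_I$ and $k'_J$ agree on $I\cap J$, they define a tuple $k\in\mathcal K^q$, and the entry is $S_k(i,j)$. Otherwise the entry is zero. The flattening is \emph{inner} if both $I$ and $J$ are nonempty.
\end{defn}

Let $(\xi_k)_{k\in\mathcal K}$ be independent uniform signs or independent standard Gaussian variables. For a simple tensor, put $Y(S)=(q!)^{-1/2}\sum_k\xi_{k_1}\cdots\xi_{k_q}S_k$. Put $\Gamma(S)=\sum_kg_kS_k$ if $q\ge2$, and $\Gamma(S)=Y(S)$ if $q=1$. The independent Gaussian variables $g_k$, indexed by tuples, are the same for all tensors.

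\begin{lem}\label{lem:partition}
Let $S^1,\dots,S^\ell$ be simple tensors of degrees $q_1,\dots,q_\ell$. Suppose that all their flattenings have norm at most $L$, and that the inner flattenings of those of degree at least two have norm at most $\eta$. Let $B_1,\dots,B_\ell$ be deterministic matrices of compatible sizes. If all the matrices $S^t_k$ and $B_t$ have dimensions at most $N$, then
\[
\Big|\E\tr\prod_{t=1}^\ell Y(S^t)B_t-\E\tr\prod_{t=1}^\ell\Gamma(S^t)B_t\Big|\le CN\eta L^{\ell-1}\prod_{t=1}^\ell\|B_t\|,
\]
where $C$ depends only on $\sum_tq_t$.
\end{lem}

\begin{proof}
Call the pairs $(t,l)$ with $l\le q_t$ the \emph{slots} of factor $t$. Let $\kappa_r$ be the cumulants of $\xi_k$. By the moment-cumulant formula, the first expectation is
\[
\prod_t(q_t!)^{-1/2}\sum_\pi\Theta_\pi\prod_{P\in\pi}\kappa_{|P|},\qquad
\Theta_\pi=\sum_{k}\tr\prod_tS^t_{k^t}B_t .
\]
Here $\pi$ runs over partitions of the slots. The sum defining $\Theta_\pi$ runs over the labelings $k=(k^1,\dots,k^\ell)$ of the slots by $\mathcal K$ that are constant on each part of $\pi$. Since $\kappa_1=0$ and the tensors are simple, we may assume that every part has at least two slots, and at most one slot from each factor.

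For $0\le t\le\ell$, let $\pi_t$ be the set of parts that meet both a factor numbered at most $t$ and a factor numbered above $t$. Thus $\pi_0=\pi_\ell=\emptyset$. Let $I_t$ be the set of slots of factor $t$ whose part lies in $\pi_{t-1}$, and $J_t$ the set of those whose part lies in $\pi_t$. There are no singletons, so $I_t\cup J_t=[q_t]$. The parts of $\pi_{t-1}$ that do not meet factor $t$ are exactly the parts of $\pi_t$ that do not meet it.

Between factors $t$ and $t+1$, attach one copy of $\R^{\mathcal K}$ for each part in $\pi_t$. Up to reordering these copies,
\[
\Theta_\pi=\tr\prod_t\big(S^t[I_t,J_t]\otimes\mathrm{Id}\big)(B_t\otimes\mathrm{Id}).
\]
No copies are attached at the two ends, so the trace is over a space of dimension at most $N$. Hence
\begin{equation}\label{eq:theta}
|\Theta_\pi|\le N\prod_t\|S^t[I_t,J_t]\|\,\|B_t\| .
\end{equation}

Call two distinct factors \emph{neighbors} if some part meets both. Suppose that a factor $t$ with $q_t\ge2$ has at least two neighbors. The quantity $\Theta_\pi$ is unchanged by a cyclic rotation of the factors, and some rotation places one neighbor before $t$ and another after $t$. Then $S^t[I_t,J_t]$ is inner, and~\eqref{eq:theta} gives $|\Theta_\pi|\le N\eta L^{\ell-1}\prod_t\|B_t\|$.

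In the remaining partitions, each factor $t$ with $q_t\ge2$ has exactly one neighbor $t'$. Every part meeting $t$ then consists of one slot of $t$ and one slot of $t'$, so $q_{t'}\ge q_t\ge2$. Exchanging the roles of $t$ and $t'$ gives $q_{t'}=q_t$. Thus the factors of degree at least two are grouped into pairs of equal degree $q$, with their slots matched by a bijection. By symmetry, all $q!$ bijections contribute equally, which cancels the normalization. The slots of the factors of degree one are partitioned freely among themselves. By Wick's formula for the $g_k$ and the moment-cumulant formula for the $\xi_k$, the total over these partitions is $\E\tr\prod_t\Gamma(S^t)B_t$.
\end{proof}

For a tensor $S$, let $S^{\ne}$ be obtained by setting $S_k=0$ when two coordinates of $k$ coincide. Then
\begin{equation}\label{eq:mask}
\|S^{\ne}[I,J]\|\le2^{\binom q2}\|S[I,J]\| .
\end{equation}
Indeed, impose the conditions $k_l\ne k_{l'}$ one at a time. If $l$ and $l'$ both lie in $I$, or both in $J$, this multiplies the flattening by a projection. Otherwise it subtracts a block-diagonal part of the flattening, which at most doubles the norm.

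\begin{lem}\label{lem:flat}
Under \textnormal{(R1)}, all flattenings of the tensor $T^{\ne}$ from~\eqref{eq:T} have norm $\Ot(1)$. If $q\ge2$, its inner flattenings have norm $\Ot(n^{-1/2})$.
\end{lem}

\begin{proof}
By~\eqref{eq:mask} and the orthogonality of $H$, it suffices to treat the tensor $HT_k=e_{k^+}v_k^\top$. Put $c=|I\cap J|$, $r=|I\setminus J|$ and $s=|J\setminus I|$.

First let $c=0$. The entry in row $(\sigma,k_I)$ and column $(j,k_J)$ is
\[
\mathbf 1\{\sigma+k_I^+=k_J^+\}\,v_{k_I}(j)\,v_{k_J}(j),
\]
where empty sums are $0$ and empty products are $1$. Relabel the rows by $\sigma'=\sigma+k_I^+$. The flattening then factors as $(\mathrm{Id}\otimes P)E$, where
\[
P(k_I,j)=v_{k_I}(j),\qquad E\big((\sigma',j),(j',k_J)\big)=\mathbf 1\{j=j',\ \sigma'=k_J^+\}\,v_{k_J}(j).
\]
We have $P^\top P=R^{\circ r}$, so $\|P\|=O(1)$ if $r\ge1$ and $\|P\|=\sqrt m$ if $r=0$. The rows of $E$ have disjoint supports. Hence $\|E\|\le\mu$ if $s\ge1$, by~\eqref{eq:fibre}, and $\|E\|=1$ if $s=0$.

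In general, the flattening is a direct sum over the values of $k_{I\cap J}$. Each summand is a matrix of the kind just treated, with $\sigma$ shifted, multiplied on the right by a diagonal matrix of norm at most $\mu^c$. The norm is therefore at most
\[
C\,n^{\mathbf 1\{r=0\}/2}\,\mu^{\,c+\mathbf 1\{s\ge1\}} .
\]
If $r=0$, then $c+s=q\ge1$, so this bound is always $\Ot(1)$. For an inner flattening, $J\ne\emptyset$, and the exponent of $\mu$ is at least one. If in addition $r=0$ and $q\ge2$, then $c\ge1$ and $c+s\ge2$, so the exponent is at least two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
Take $\mathcal K=\K\times[b]$, and extend the tensor $T^{\ne}$ of each block by zero. For square matrices $w,w'$ we have $\tr w\,\tr w'=\tr\big((w\otimes I)(I\otimes w')\big)$. The product of the two traces is therefore a single trace in dimension $O(n^2)$. Tensoring every $S_k$ with an identity does not change the norms of the flattenings, and transposing every $S_k$ exchanges $I$ and $J$. Apply Lemmas~\ref{lem:partition} and~\ref{lem:flat}, and divide by $n^2$.
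\end{proof}

\section{Regularity of the rotated data}\label{sec:regular}

We now prove Proposition~\ref{prop:regular}. The main point is (R3), which must hold simultaneously for all $A$. We will show that the matrices $M_a^{\circ2}$ are nearly orthogonal once a part of small nuclear norm is removed.

\begin{lem}\label{lem:square}
Let $M=\sum_e\varepsilon_eS_e$, with independent uniform signs $\varepsilon_e$ and deterministic $S_e\in\R^{m\times m}$. Suppose that for a constant $c$,
\begin{equation}\label{eq:frame}
\sum_e\langle S_e,A\rangle^2\le c\|A\|_F^2\quad\text{for all }A,\qquad\sum_eS_e(j,j')^2\le c\mu^2\quad\text{for all }j,j'.
\end{equation}
Then $\var\langle A,M^{\circ2}\rangle\le2c^2\mu^2\|A\|_F^2$. Moreover, $\|M\|_{\max}=\Ot(n^{-1/2})$, and $\|M\|_{\max}\le\mu\log n$ with probability $1-O(n^{-10})$.
\end{lem}

\begin{proof}
The bounds on $\|M\|_{\max}$ follow from Hoeffding's inequality. Next,
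\[
\langle A,M^{\circ2}-\E M^{\circ2}\rangle=\sum_{e\ne e'}\varepsilon_e\varepsilon_{e'}\langle A\circ S_e,S_{e'}\rangle .
\]
Its second moment is $2\sum_{e\ne e'}\langle A\circ S_e,S_{e'}\rangle^2\le2c\sum_e\|A\circ S_e\|_F^2\le2c^2\mu^2\|A\|_F^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Let $U=HD''\Omega\bar X$ for type (a), and $U=HD'\bar X$ for type (b). The columns of $\bar X$ are unit vectors, so Hoeffding's inequality gives $\|U\|_{\max}\le\mu$ with probability tending to one. Condition on such a $U$, and denote its rows by $u_k$. We have $V=HD'U$ or $V=\Pi U$, and in both cases (R1) holds with probability tending to one.

We claim that (R2) holds with probability tending to one, that $\|M_a\|_{\max}=\Ot(n^{-1/2})$ for $a\neq0$, and that there are deterministic matrices $N_a$ with $\|N_a\|_*=\Ot(1)$ and the following property. For any distinct nonzero $a,a'$, possibly on a larger probability space,
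\begin{equation}\label{eq:split}
F_a\coloneqq M_a^{\circ2}-N_a=\big(M^{\circ2}-\E[M^{\circ2}\mid\mathcal A]\big)+\Delta,\qquad\|\Delta\|_F=\Ot(n^{-1/4}).
\end{equation}
Here $\mathcal A$ is a $\sigma$-field that determines $M_{a'}$, and conditionally on $\mathcal A$ the matrix $M$ satisfies the hypotheses of Lemma~\ref{lem:square}.

\emph{Type (a).} Write $D'=\diag(\varepsilon_k)$. The matrix $H\diag(\chi(a,\cdot))H$ is the translation by $a$. Hence
\[
M_a=\sum_{e=\{k,k+a\}}\varepsilon_eS_e,\qquad\varepsilon_e=\varepsilon_k\varepsilon_{k+a},\qquad S_e=u_ku_{k+a}^\top+u_{k+a}u_k^\top ,
\]
where the $n/2$ signs $\varepsilon_e$ are independent. We have
\[
\sum_e\langle S_e,A\rangle^2\le2\|UAU^\top\|_F^2,\qquad\sum_eS_e(j,j')^2\le2\sum_kU_{kj}^2U_{k+a,j'}^2\le2\mu^2 .
\]
So~\eqref{eq:frame} holds, and Lemma~\ref{lem:square} gives the bounds on $\|M_a\|_{\max}$. Put $N_a=\sum_eS_e\circ S_e$. This is a sum of $2n$ rank-one matrices with entries at most $\mu^4$ in absolute value, so $\|N_a\|_*\le2nm\mu^4=\Ot(1)$.

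Let $\mathcal A$ be generated by the products $\varepsilon_k\varepsilon_{k+a'}$. Each coset $\gamma$ of the subgroup $\{0,a,a',a+a'\}$ consists of two pairs $e(\gamma),e'(\gamma)$ of the form $\{k,k+a\}$. The product $\eta_\gamma$ of its four signs is $\mathcal A$-measurable, and the $\varepsilon_{e(\gamma)}$ remain independent and uniform given $\mathcal A$. Therefore
\[
M=M_a=\sum_\gamma\varepsilon_{e(\gamma)}\big(S_{e(\gamma)}+\eta_\gamma S_{e'(\gamma)}\big)
\]
satisfies~\eqref{eq:frame} conditionally, with a doubled constant. The identity in~\eqref{eq:split} holds with
\[
\Delta=2\sum_\gamma\eta_\gamma\,S_{e(\gamma)}\circ S_{e'(\gamma)} .
\]
The $\eta_\gamma$ are independent uniform signs, and each matrix in the sum has Frobenius norm at most $4m\mu^4$. By the Khintchine--Kahane inequality, $\|\Delta\|_F=\Ot(n^{-1/2})$.

\emph{Type (b).} Now $M_a=\sum_ks_a(k)u_ku_k^\top$, where $s_a$ is the character $\chi(a,\cdot)$ composed with a uniform permutation. Let $\mathcal A$ be generated by $s_{a'}$. Given $\mathcal A$, the vector $s_a$ is uniform among the sign vectors with sum zero on each of the two level sets of $s_{a'}$.

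To sample it, take independent uniform signs $\varepsilon_k$, independent of $\mathcal A$. In each level set, flip a uniformly chosen set of majority signs of the size needed to make the sum zero. The total number $n_0$ of flips is $\Ot(\sqrt n)$, and is at most $\sqrt n\log n$ with probability $1-O(n^{-10})$. The matrix $M=\sum_k\varepsilon_ku_ku_k^\top$ satisfies~\eqref{eq:frame}, because $\sum_k(UAU^\top)_{kk}^2\le\|U\|^4\|A\|_F^2$ and $\sum_kU_{kj}^2U_{kj'}^2\le\mu^2$. Also,
\[
\|M_a-M\|_{\max}\le2n_0\mu^2,\qquad\|M_a-M\|_F\le2\|U\|^2\sqrt{n_0}.
\]
With Lemma~\ref{lem:square}, the first inequality gives the bounds on $\|M_a\|_{\max}$. Put $N_a=\sum_k(u_k\circ u_k)(u_k\circ u_k)^\top$, so that $\|N_a\|_*\le nm\mu^4$. Then~\eqref{eq:split} holds with $\Delta=(M_a+M)\circ(M_a-M)$, whose Frobenius norm is $\Ot(n^{-1/2}n^{1/4})$.

\emph{Conclusion.} For both types, $\|F_a\|_F\le\|M_a\|_{\max}\|M_a\|_F+\|N_a\|_*=\Ot(1)$. Pair~\eqref{eq:split} with the $\mathcal A$-measurable matrix $F_{a'}$, and apply Lemma~\ref{lem:square} conditionally. This gives
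\[
\E\langle F_a,F_{a'}\rangle^2\le C\mu^2\,\E\|F_{a'}\|_F^2+2\,\E\|\Delta\|_F^2\|F_{a'}\|_F^2=\Ot(n^{-1/2})\qquad(a\ne a').
\]
The Gram matrix $\mathsf F=(\langle F_a,F_{a'}\rangle)_{a,a'\ne0}$ therefore satisfies $\E\|\mathsf F\|_F^2=\Ot(n^{3/2})$. By Markov's inequality, $\|\mathsf F\|\le n^{4/5}$ with probability tending to one. On this event, for every $A$,
\[
\sum_{a\ne0}\langle A,M_a^{\circ2}\rangle^2\le2\|\mathsf F\|\,\|A\|_F^2+2\|A\|^2\sum_{a\ne0}\|N_a\|_*^2\le\big(2mn^{4/5}+\Ot(n)\big)\|A\|^2 .
\]
This implies (R3) for large $n$.
\end{proof}

\section{Weak convergence of the empirical spectral measure}\label{sec:weak}

\subsection{General activations and test functions}

Let $Y^{[Q]}$ be obtained by stacking the $b$ blocks $b^{-1/2}\sum_{q=1}^QY_q\Lambda_q$, and define $G^{[Q]}$ in the same way from the $G_q$. The pair $(W,G^{[\infty]})$ has the law of $(W,\YG)$, so we may take $\YG=G^{[\infty]}$. Set
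\[
\epsilon_Q^2=\sup_{1/C_0\le\rho\le C_0}\ \sum_{q>Q}a_q(\rho)^2 .
\]
The sum equals $\E f(\rho g)^2-\sum_{q\le Q}a_q(\rho)^2$, which is continuous in $\rho$ and decreases to zero as $Q\to\infty$. By Dini's theorem, $\epsilon_Q\to0$.

\begin{lem}\label{lem:hermite}
For every sequence of deterministic matrices $V$ satisfying \textnormal{(R1)},
\[
\limsup_{n\to\infty}\frac1m\E\|Y-Y^{[Q]}\|_F^2\le\epsilon_Q^2,\qquad\frac1m\E\|\YG-G^{[Q]}\|_F^2\le\epsilon_Q^2 .
\]
\end{lem}

\begin{proof}
The second expectation is $m^{-1}\sum_j\sum_{q>Q}a_q(\rho_j)^2$. For the first, fix an entry $(i,j)$ of a block. Put $x_k=\chi(i,k)\xi_kV_{kj}$ and $w_r=\sum_kx_k^r$. The corresponding entry of $WX$ is $\rho_jw_1$. Moreover, $\sqrt n\,Y_q(i,j)=\sqrt{q!}\,\mathsf e_q(x)$, where $\mathsf e_q$ is the elementary symmetric polynomial.

The formal identity $\sum_q\mathsf e_qt^q=\exp\sum_{r\ge1}(-1)^{r-1}w_rt^r/r$ shows that $\sqrt{q!}\,\mathsf e_q$ is a polynomial in $w_1,\dots,w_q$. This polynomial reduces to $h_q(w_1)$ when $w_2=1$ and $w_r=0$ for $r\ge3$. By (R1), $w_2-1$ and the $w_r$ with $r\ge3$ tend to zero in every $L^s$, while $w_1$ is bounded in every $L^s$. Hence $\sqrt n\,Y_q(i,j)-h_q(w_1)\to0$ in $L^2$, uniformly in $(i,j)$.

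Now take any sequence of entries along which $\rho_j\to\rho$. By Lindeberg's theorem, $w_1$ converges in law to $g$. Assumption~\ref{hyp:f} and the moment bounds on $w_1$ give
\[
\E\Big(f(\rho_jw_1)-\sum_{q=0}^Qa_q(\rho_j)h_q(w_1)\Big)^2\longrightarrow\sum_{q>Q}a_q(\rho)^2\le\epsilon_Q^2 .
\]
By compactness of $[1/C_0,C_0]$, the upper bound holds uniformly over the entries. Summing over them proves the lemma.
\end{proof}

For a random symmetric matrix $M$ of size $N=p+m$, write $\|M\|_{(s)}=(N^{-1}\E\tr|M|^s)^{1/s}$. For deterministic $A,B$ of bounded norm,
\begin{equation}\label{eq:subg}
\|\cH(AG^{[Q]}B)\|_{(s)}\le C\sqrt s\qquad(s\ge1),
\end{equation}
uniformly in $n$ and $Q$. Indeed, each block of the linear part is $D$ multiplied on both sides by matrices of bounded norm. The rest has the law of $p^{-1/2}Z$ times a matrix of bounded norm.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
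The functional $F$ is bounded, and the matrices $V$ are independent of the matrices $D$. By Proposition~\ref{prop:regular}, it suffices to prove the convergence along an arbitrary deterministic sequence of regular matrices $V$.

For symmetric $M,M'$ we have $\|\varphi(M)-\varphi(M')\|_F\le\mathrm{Lip}(\varphi)\|M-M'\|_F$. Hence $F$ is $Cn^{-1/2}$-Lipschitz for the Frobenius norm. By Lemma~\ref{lem:hermite}, it remains to show that $\E|F(Y^{[Q]})-F(G^{[Q]})|\to0$ for fixed $Q$. If the $\varphi_i$ are replaced by polynomials, this follows from Proposition~\ref{prop:moments}, because the trace expands into finitely many words.

Put $\cH_i=\cH(A_iY^{[Q]}B_i)$ and $\cH_i'=\cH(A_iG^{[Q]}B_i)$. By~\eqref{eq:subg}, every subsequence has a further subsequence along which the mean spectral measure of each $\cH'_i$ converges, weakly and in moments, to a measure $\nu_i$ with sub-Gaussian tails. By Proposition~\ref{prop:moments}, the mean spectral measure of $\cH_i$ has the same limiting moments. These determine $\nu_i$, so it also converges to $\nu_i$.

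Polynomials are dense in $L^\ell(\nu_i)$, since $\nu_i$ has exponential moments. Given $\eta>0$, choose polynomials $\psi_i$ with $\|\varphi_i-\psi_i\|_{L^\ell(\nu_i)}<\eta$. For large $n$ in the subsequence, both $\|(\varphi_i-\psi_i)(\cH_i)\|_{(\ell)}$ and $\|(\varphi_i-\psi_i)(\cH'_i)\|_{(\ell)}$ are less than $\eta$. By H\"older's inequality for $N^{-1}\E\tr$, replacing all the $\varphi_i$ by the $\psi_i$ changes $F(Y^{[Q]})$ and $F(G^{[Q]})$ by $O(\eta)$ in $L^1$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{The global law and the regression risk}

For weights of type (a), $W^\top W=pI$. The matrix $L=p^{-1/2}W\bar X\Lambda_1$ therefore satisfies $L^\top L=K_1$. Two $p\times m$ matrices with the same Gram matrix differ by an orthogonal factor on the left, and the law of $Z$ is invariant under such factors. Hence
\begin{equation}\label{eq:invariance}
\text{the law of $(\YG)^\top\YG$ given $W$ depends only on $p$, $K_1$ and $K_*$.}
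\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
By~\eqref{eq:invariance}, we may take $L$ deterministic. After an orthogonal change of basis in $\R^m$, we may also take $K_*$ diagonal. We use the following result of Hachem, Loubaton and Najim~\cite[Theorem 2.4, Corollary 2.7 and (3.3)]{HLN}, valid when $L$ and $K_*$ have bounded norm and $m/p$ has a positive finite limit. The equations for $\mathsf T$ and $\delta$ in~\eqref{eq:system}, together with
\[
\tilde\delta=\frac1p\tr\tilde{\mathsf T},\qquad\tilde{\mathsf T}=\big(L(I+\tilde\delta K_*)^{-1}L^\top-z(1+\delta)I\big)^{-1},
\]
have a unique solution in the stated class. The function $m^{-1}\tr\mathsf T$ is the Stieltjes transform of a probability measure $\mu_n$, and these measures are tight. Almost surely, the empirical spectral measure of $(\YG)^\top\YG$ minus $\mu_n$ tends to zero against bounded continuous functions.

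The matrices $L(I+\tilde\delta K_*)^{-1}L^\top$ and $(I+\tilde\delta K_*)^{-1}K_1$ have the same nonzero eigenvalues. Therefore
\[
(1+\delta)\tr\tilde{\mathsf T}=\tr\mathsf T(I+\tilde\delta K_*)-\frac{p-m}z=\tr\mathsf T+p\delta\tilde\delta-\frac{p-m}z ,
\]
and the equation for $\tilde\delta$ is equivalent to the one in~\eqref{eq:system}.

Let $\varphi$ be Lipschitz with compact support. Apply Theorem~\ref{thm:main} with $\ell=1$, $\varphi_1(x)=\varphi(x^2)$, $A_1=I$, $B_1=I$, and $E_1$ the projection onto the last $m$ coordinates. This transfers the convergence to $Y^\top Y$. That matrix differs from $p^{-1}f(WX)^\top f(WX)$ by a matrix of rank at most two. Tightness of $(\mu_n)$ extends the conclusion to all bounded continuous $\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ridge}]
Let $\Psi(M)=M(M^\top M+\lambda)^{-1}$. This is the upper right block of $\varphi(\cH(M))$ for the bounded Lipschitz function $\varphi(x)=x/(x^2+\lambda)$. We have
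\[
\sqrt{\cR(Y)}=n^{-1/2}\big\|P_2\big(Y^\top\Psi(YP_1)-I\big)\Sigma^{1/2}\big\|_F .
\]
Let $c_s(x)=\max(-s,\min(x,s))$. Define $\cR_s$ by replacing the factor $Y^\top$ with the lower left block of $c_s(\cH(Y))$. Expanding the square shows that $\cR_s$ is a finite linear combination of functionals covered by Theorem~\ref{thm:main}. So it is bounded, and $\cR_s(Y)-\cR_s(\YG)\to0$ in probability. Furthermore,
\[
\big|\sqrt{\cR(Y)}-\sqrt{\cR_s(Y)}\big|\le Cn^{-1/2}\|\cH(Y)-c_s(\cH(Y))\|_F .
\]
The function $x-c_s(x)$ is $1$-Lipschitz, and its square is at most $x^4/s^2$. Condition on regular matrices $V$. By Lemma~\ref{lem:hermite}, Proposition~\ref{prop:moments} and~\eqref{eq:subg}, the right side has expectation at most $C\epsilon_Q+C/s+o(1)$, with $C$ independent of $Q$ and $s$. The same bound holds for $\YG$. It follows that $\cR(Y)$ and $\cR(\YG)$ are tight. Letting $n$, $Q$ and $s$ tend to infinity, in that order, proves the first assertion.

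Both $\cR$ and $\cR_s$ depend on their argument only through its Gram matrix. For type (a), \eqref{eq:invariance} shows that their laws at $\YG$, given $W$, do not depend on $W$. As a function of $Z$, $\cR_s(\YG)$ is $O(n^{-1})$-Lipschitz, so its variance tends to zero. By the approximation above, $\cR(\YG)$ concentrates around its median, which we take as $r_n$.
\end{proof}

\subsection{Two Hadamard rounds}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $D=\diag(\xi_k)$ and $w(a)=n^{-1/2}\sum_k\chi(a,k)\xi_k$. Then $W_{ij}=D'_{jj}\,w(i+j)$. Splitting $f$ into its even and odd parts gives
\[
Y=Y_{\mathrm e}+Y_{\mathrm o}D',
\]
where $Y_{\mathrm e}$ and $Y_{\mathrm o}$ are the centered feature matrices of these two parts for $V=H$.

Let $\mathcal N_s(M)$ count the singular values of $M$ above $s$. It satisfies $\mathcal N_{2s}(M+M')\le\mathcal N_s(M)+\mathcal N_s(M')$. Since $Y_{\mathrm e}-Y_{\mathrm o}D'$ has the same law as $Y$, both $\E\mathcal N_s(Y_{\mathrm e})$ and $\E\mathcal N_s(Y_{\mathrm o})$ are at most $2\E\mathcal N_s(Y)$. At least one part of $f$ is not affine. Let $\tilde Y$ be its matrix and $a_q$ its Hermite coefficients, so that $\varsigma^2=\sum_{q\ge2}a_q^2>0$. Centering is a perturbation of rank one, so it suffices to show that the mean spectral measure of $\tilde Y$ has a limit with unbounded support.

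For $V=H$, the entries of $\tilde Y$ and of each $Y_q$ depend only on $i+j$. All these matrices are therefore diagonalized by $H$. By~\eqref{eq:T}, the eigenvalue of $Y_q$ indexed by $\sigma$ is
\[
\sqrt n\,(HY_q)(\sigma,0)=Y(S^{\ne}),\qquad S_k=n^{(1-q)/2}\,\mathbf 1\{k^+=\sigma\},
\]
where $S$ is a tensor of $1\times1$ matrices.

With $c,r,s$ as in the proof of Lemma~\ref{lem:flat}, each direct summand of $S[I,J]$ is $n^{(1-q)/2}$ times a $0$--$1$ matrix of norm at most $n^{((r-1)_++(s-1)_+)/2}$. Hence
\[
\|S[I,J]\|\le n^{(1-c-\mathbf 1\{r\ge1\}-\mathbf 1\{s\ge1\})/2}.
\]
This is at most $1$, and it is at most $n^{-1/2}$ for an inner flattening with $q\ge2$. For $q\ge2$ and $\sigma\ne0$, the Gaussian variable $\Gamma(S^{\ne})$ has variance $1-O(1/n)$.

By~\eqref{eq:mask} and Lemma~\ref{lem:partition}, the mean spectral measure of $\sum_{q=1}^Qa_qY_q$ converges in moments, and hence weakly, to the law of $a_1\xi+(\sum_{q=2}^Qa_q^2)^{1/2}g$. Here $\xi$ is a uniform sign independent of $g$. The matrix $V=H$ satisfies (R1), so Lemma~\ref{lem:hermite} and the Hoffman--Wielandt inequality allow us to let $Q\to\infty$. The mean spectral measure of $\tilde Y$ thus converges to the law of $a_1\xi+\varsigma g$, whose support is all of $\R$.
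\end{proof}

\end{document}
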